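\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\title{Singular fibers with many nodes and their Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the dictionary between singular fibers and positive Dehn twist factorizations to a stable range in which the genus, the multiplicities and the shape of the dual graph are unrestricted. The neighborhood of a singular fiber carries a Lefschetz fibration with the same boundary fibration in two situations: when its principal components have coprime multiplicities and meet each other often enough, and when each multiple principal component carries enough primitive tails. The components may be rational, and none of them need be reduced. In particular, this smooth form of the Morsification conjecture of Xiao and Reid holds for every periodic monodromy of order $m$ with at least $m^3$ fixed points, and for a cyclic branched cover of every non-multiple fiber. The proof runs the Euclidean algorithm on one part of the fiber and uses the outcome to perturb all of the remainder at once. The case of an arbitrary fiber is not settled here.
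\end{abstract}

\maketitle

\section{Introduction}

Each fiber on Kodaira's list can be perturbed into nodal fibers and at most one multiple of a smooth torus \cite{Moishezon}. For a non-multiple fiber this converts a configuration of curves into a word in right-handed Dehn twists, and the resulting dictionary \cite{HKK} is a standard tool for building 4-manifolds. The Morsification conjecture of Xiao and Reid \cite{Reid} predicts that fibers of higher genus break up in the same way; see \cite{Enokizono} for a recent account.

Horikawa studied the problem in genus 2 \cite{Horikawa}, and Arakawa and Ashikaga studied it for hyperelliptic fibers \cite{AA}. Takamura introduced barking deformations, which give criteria for a single splitting step in any genus, and with them he classified the atomic fibers through genus 5 up to topological equivalence \cite{Takamura}. On the topological side, Matsumoto \cite{Matsumoto}, Ito \cite{Ito}, Ishizaka \cite{Ishizaka} and Kim \cite{Kim} split particular families of periodic fibers completely and found the vanishing cycles. Sakall{\i} and Van Horn-Morris \cite{SV} began a systematic dictionary in genus 2 by treating four families of hypersurface singularities. These complete splittings depend on small genus, on a symmetry, or on an explicit equation. We give conditions that depend only on counting nodes.

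To fix terms, a \emph{degeneration} is a proper holomorphic map $f:X\to D$ from a smooth complex surface onto a closed disk, with connected fibers of genus $g\ge2$ and a single singular fiber $F=f^{-1}(0)=\sum m_iC_i$. The fiber is \emph{non-multiple} if $\gcd(m_i)=1$. The dictionary requires the following.

\begin{definition}
A \emph{Morsification} of $f$ is a smooth Lefschetz fibration $X\to D$, with positively oriented critical points, that agrees with $f$ near $\partial X$.
\end{definition}

Unless stated otherwise, $F$ has normal crossings. A component is \emph{principal} unless it is a smooth rational curve of self-intersection at most $-2$ that meets the rest of $F$ in at most two points. A \emph{chain} is either a connected component of the union of the non-principal curves, or a node at which two principal branches cross. The \emph{ends} of a chain are the points where it touches the normalizations of the principal components. A \emph{tail} is a chain with one end. The multiplicities along a tail attached to a component of multiplicity $m$ form a sequence $m>a_1>\dots>a_\ell$, which is determined by $m$ and $a_1$. The tail is \emph{primitive} if $\gcd(m,a_1)=1$.

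\begin{theorem}\label{thm:nodes}
For all $r$ and $M$ there is a number $K$ with the following property. Suppose that $F$ has at most $r$ principal components, and that their multiplicities are at most $M$ and have greatest common divisor $1$. Join two principal components by an edge when they meet in at least $K$ points. If the resulting graph is connected, then $f$ has a Morsification.
\end{theorem}

\begin{theorem}\label{thm:tails}
Suppose that every principal component of multiplicity $m\ge2$ carries at least $m^3$ primitive tails. Then $f$ has a Morsification.
\end{theorem}

Neither theorem places any condition on the genera of the components, on the remaining nodes and chains, or on the complex structure. For example, Theorem~\ref{thm:nodes} applies to three rational curves of multiplicities $6$, $10$ and $15$ that meet pairwise in enough points. Such a fiber has no reduced component, and no two of its multiplicities are coprime.

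\begin{corollary}\label{cor:periodic}
A relatively minimal degeneration whose monodromy is periodic of order $m\geq 2$, with at least $m^3$ fixed points, has a Morsification.
\end{corollary}

The next corollary says that the smooth conjecture is virtually true, with no base change and no change of multiplicities in the cover.

\begin{corollary}\label{cor:virtual}
Let $f:X\to D$ be any degeneration with non-multiple fiber, blown up so that the components of $F$ are smooth and cross normally. For all large $k$, after shrinking $D$, there is a $k$-fold cyclic cover $p:X'\to X$, branched along disks transverse to $F$, such that $f\circ p$ has a Morsification.
\end{corollary}

\begin{corollary}\label{cor:word}
In each case above, the monodromy is a product of $\chi(F)+2g-2$ right-handed Dehn twists with the following property: every Lefschetz fibration whose factorization contains this word contains a smoothly embedded copy of the configuration $F$ and of its neighborhood. (In Corollary~\ref{cor:virtual}, $F$ and $g$ refer to the cover.)
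\end{corollary}

\begin{remark}
These results fall short of the conjecture in two ways. They do not treat fibers with few nodes, and the thresholds are not claimed to be sharp. Also, the Morsifications are smooth maps, and we do not claim that they come from holomorphic deformations. They carry compatible symplectic forms by Gompf's construction \cite{GS}, but we do not compare these forms with a K\"ahler form on $X$.
\end{remark}

\noindent\textbf{Connections to open books.}
Portilla Cuadrado \cite{PC} states that the monodromy of every reduced function on an isolated surface singularity has a positive factorization. That statement concerns surfaces with boundary, so it says nothing about fibers without a reduced component. We do not use it. The proof, as described in the introduction of \cite{PC}, approximates the function by functions that are holomorphic on Stein deformations of the resolution, and this is not always possible. On the total space of $\mathcal O(-p)$ over a curve of positive genus, the tautological function has a single nondegenerate critical point, and its singular fiber contains the zero section. A nearby function that is holomorphic for a nearby complex structure has the same separating vanishing cycle. Its singular fiber therefore has a compact component, so the structure is not Stein.

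\section{Outline and proofs}

We cut $X$ into two parts along solid tori. One part, the \emph{block}, contains a chosen collection of nodes or tails. The other, the \emph{core}, contains everything else and is arbitrary. Section~\ref{sec:background} sets this up. Section~\ref{sec:first} gives two moves that lower multiplicities, and Section~\ref{sec:split} iterates them until the block is reduced away from one point at each cut. At that point the map becomes $y^m+x^m$. In Section~\ref{sec:glue} the term $x^m$ is extended over the core as a branched covering, and this makes all remaining critical points isolated. The main results follow from these sections.

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
Let $s\le r$ be the number of principal components, and let $n_1,\dots,n_{s-1}$ be the multiples of $M!$ given by Proposition~\ref{prop:tree}. Choose $K$ at least as large as all these numbers, for all $s\le r$. Take a spanning tree of the graph, with edges $e_1,\dots,e_{s-1}$, and select $n_j$ of the nodes that correspond to $e_j$. In each principal component choose a disk that contains the selected nodes and no others. This is a system of disks in the sense of Section~\ref{sec:blocks}. Its block splits by Proposition~\ref{prop:tree}, and Proposition~\ref{prop:glue} gives the Morsification.
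\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
On a principal component of multiplicity $m\ge2$, some $m^2$ of the primitive tails have the same first multiplicity. Choose a disk that contains their ends and no other nodes. These disks form a system. Each connected component of its block splits by Proposition~\ref{prop:star}, and Proposition~\ref{prop:glue} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
By \cite{MM}, the minimal normal crossing model consists of a central curve of multiplicity $m$ with one tail for each orbit that has nontrivial stabilizer. The primitive tails correspond to the fixed points. The central curve has self-intersection at most $-m^2$, so this model is the relatively minimal one. Apply Theorem~\ref{thm:tails}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:virtual}]
Let $H$ be a disjoint union of holomorphic disks transverse to $F$, with $k$ of them through each component and none through a node. The class of $H$ is divisible by $k$ in $H^2(X;\ZZ)$, so there is a cyclic cover $X'$ of degree $k$, totally ramified along $H$. For small $D$ it is a degeneration. Each component of $F$ has smooth connected preimage of the same multiplicity, and each node has $k$ preimages. For large $k$ all components are principal and Theorem~\ref{thm:nodes} applies.
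\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:word}]
Since $X$ retracts to $F$, a Morsification has $\chi(F)-(2-2g)$ critical points. A Lefschetz fibration over the disk is determined by its factorization \cite{GS}, so the subfibration given by this word is diffeomorphic to $X$.
\end{proof}

\section{Background}\label{sec:background}

\subsection{Monomial maps}
All charts are smooth, complex valued and orientation preserving. A critical point is \emph{Lefschetz} if the map is $c+xy$ in some chart. Suppose that a map is holomorphic in a chart around an isolated critical point. Adding a small generic linear function, multiplied by a cutoff function, replaces that point by Lefschetz points. A further small perturbation makes the critical values distinct.

Let $Y$ be a compact oriented 4-manifold. We consider smooth maps $f:Y\to D$ with $f^{-1}(\partial D)=\partial Y$ and no critical points on $\partial Y$. A \emph{modification} of $f$ is another such map that agrees with $f$ near $\partial Y$. Call $f$ \emph{monomial} if
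\begin{enumerate}
\item each point of $f^{-1}(0)$ is the center of a chart in which $f=x^ay^b$, and
\item all critical points outside $f^{-1}(0)$ are Lefschetz.
\end{enumerate}
The zero fiber is then a union of oriented surfaces with multiplicities, crossing positively at nodes. We call these surfaces its components.

\begin{lemma}\label{lem:normal}
Let $A$ be an embedded component of multiplicity $w$. At each node $p_j$ on $A$ fix a chart with $A=\{y=0\}$ and $f=x^{a_j}y^w$. Then a neighborhood of $A$ can be identified with a neighborhood of the zero section of a complex line bundle $N\to A$ so that
\[ f=\varphi\, y^w\qquad (y\in N). \]
Here $\varphi$ is a smooth section of $N^{-w}$ that vanishes only at the nodes, and the given charts are base and fiber coordinates. One may also prescribe finitely many charts with $a_j=0$. In particular,
\begin{equation}\label{eq:square}
wA^2=-\textstyle\sum_j a_j .
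\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth retraction onto $A$ that equals $x$ in the given charts. Away from the nodes, a local branch of $f^{1/w}$ is a coordinate on its fibers. Two branches differ by a root of unity, and near $p_j$ a branch equals $x^{a_j/w}y$. These transition functions are linear in the fiber coordinate, and they define $N$. Counting the zeros of $\varphi$ gives \eqref{eq:square}.
\end{proof}

\subsection{Branched covers}

\begin{lemma}\label{lem:cover}
Let $A$ be a closed connected oriented surface, and let $S\subset A$ be a finite set with a local coordinate $x$ at each point. Let $\xi\in H^1(A\setminus S;\ZZ)$ take a nonzero value $r_p$ on the small positive loop around each $p\in S$, and suppose that $|S|\ge3$. Then there is a smooth orientation preserving branched cover $v:A\to\CC P^1$ such that
\begin{enumerate}
\item $v^{-1}\{0,\infty\}=S$, and $v=x^{r_p}$ near $p$;
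\item $d\arg v/2\pi$ represents $\xi$;
\item the branch points outside $S$ are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A$ as the connected sum of a sphere containing $S$ with some tori. On the $i$th torus choose a basis of simple curves $\alpha_i,\beta_i$ with $\xi(\alpha_i)=0$. Put $\rho=\gcd(r_p)$. Since $\sum r_p=0$, there is a rational function $u$ on the sphere with orders $r_p/\rho$ at the points of $S$ and no other zeros or poles. Since $|S|\ge3$, its degree is at least $2$. So for each $i$ we can find two distinct general points $z_i,z_i'$ with
\[ u(z_i')=\exp\bigl(2\pi\sqrt{-1}\,\xi(\beta_i)/\rho\bigr)\,u(z_i). \]
Slit the sphere along short arcs that start at $z_i$ and $z_i'$ and have the same image under $u^\rho$, and reglue crosswise. Then $u^\rho$ becomes a branched cover $v$ on a surface of the required genus.

The form $d\arg v/2\pi$ has period $0$ around a slit. A path from $z_i$ to $z_i'$ closes up to a loop, on which the period is congruent to $\xi(\beta_i)$ modulo $\rho$. Choose these paths to be disjoint and embedded, and identify the surface with $A$ so that these pairs of loops become $\alpha_i,\beta_i$. Pushing $p\in S$ around a loop parallel to $\alpha_i$ changes the period on $\beta_i$ by $\pm r_p$ and leaves the other periods alone. Hence we can arrange (2). Composing with a diffeomorphism supported near $S$ gives (1), and a local perturbation gives (3).
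\end{proof}

\subsection{Blocks and cores}\label{sec:blocks}
Let $f:X\to D$ be a degeneration. A \emph{system of disks} is a finite set of disjoint closed disks $\Delta_j$ in the normalizations of the principal components, with no nodes on their boundaries. Writing $m_j$ for the multiplicity of the component that contains $\Delta_j$, we require that
\begin{enumerate}
\item the multiplicities of the branches crossing $\Delta_j$ sum to a multiple of $m_j$, and
\item a chain with one end in $\bigcup\Delta_j$ has all of its ends there.
\end{enumerate}

By (1), $f$ has a single-valued $m_j$th root $y$ near $\partial\Delta_j$. Shrinking $D$, which does not affect the existence of a Morsification, we obtain \emph{necks}
\[ \{\tfrac12\le|x|\le2\}\times\{y: y^{m_j}\in D\}\subset X,\qquad f=y^{m_j}, \]
in which $\Delta_j$ lies on the side $|x|\ge1$. By (2), the solid tori $|x|=1$ cut $X$ into a part $B^\circ$, which contains the disks and their chains, and the \emph{core} $W$. The \emph{block} $B$ is obtained from $B^\circ$ by attaching a \emph{cap} $\{|x|\le1\}\times\{y:y^{m_j}\in D\}$ along each cut, with $f=y^{m_j}$. Thus each $\Delta_j$ is completed to a sphere.

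Let $\hat B$ be the blow-up of $B$ at the origin of every cap. Let $E_j$ be the exceptional spheres, and let $\ell_j$ be the proper transforms of the disks $\{x=0\}$. The pullback of $f$ is monomial, and $E_j$ has multiplicity $m_j$. The disk $\ell_j$ meets the zero fiber only at one smooth point of $E_j$.

\begin{definition}
The block \emph{splits} if $f$ has a monomial modification on $\hat B$, unchanged near the $\ell_j$, whose zero fiber consists of $\sum m_jE_j$ and components of multiplicity one.
\end{definition}

\section{First examples: two moves}\label{sec:first}

Throughout this section $f$ is monomial. Both moves are smooth versions of deformations found in Takamura's work \cite{Takamura}, and the second is modeled on barking. The difference is that our perturbing section need not be holomorphic. It only has to make one function a branched cover, and by Lemma~\ref{lem:cover} this can be arranged in any genus. This is what allows the move to be iterated.

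\begin{lemma}\label{lem:smooth}
If the two branches at a node have equal multiplicity $w$, then a monomial modification supported near the node smooths it.
\end{lemma}

\begin{proof}
Replace $(xy)^w$ by $(xy-s\chi)^w$, where $\chi$ is a cutoff function equal to $1$ near the node and $s\ne0$ is small. The only critical point of $xy-s\chi$ is the origin, where the value is $-s$. So the new zero set is smooth of multiplicity $w$, and there is one new Lefschetz point.
\end{proof}

\begin{lemma}\label{lem:bark}
Let $A$ be an embedded component of multiplicity $w$, and let $0<u<w$. Let $P$ and $P'$ be disjoint sets of nodes on $A$ at which the other branch has multiplicity $u$ and $w-u$ respectively. Suppose that
\[ |P|+|P'|\ge2\qquad\text{and}\qquad k:=A^2+|P|+|P'|\ge0 . \]
Then $f$ has a monomial modification, supported in any given neighborhood of $A$, that changes the zero fiber as follows.
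\begin{enumerate}
\item $A$ is replaced by two copies $A'$ and $A''$, of multiplicities $u$ and $w-u$, that meet in $k$ points.
\item At each point of $P$ the other branch is connected-summed with $A'$ and misses $A''$. At each point of $P'$ it is connected-summed with $A''$ and misses $A'$.
\item Every other branch that crossed $A$ is unchanged and crosses each copy once.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\varphi y^w$ as in Lemma~\ref{lem:normal}. By the definition of $k$, there is a section $\sigma_0$ of $N$ over $A\setminus(P\cup P')$ that equals $1/x$ near $P\cup P'$, equals $1$ near the other nodes, and has exactly $k$ zeros, all simple and positive. Let $S$ consist of the nodes and these zeros.

In suitable coordinates, the function $v_0=\varphi\sigma_0^w$ is a nonzero power of $x$ near each point of $S$. The exponents are negative exactly on $P\cup P'$ and sum to zero, so $|S|\ge3$. Lemma~\ref{lem:cover} gives a branched cover $v$ with the same germs along $S$ and the same class in $H^1(A\setminus S;\ZZ)$. Hence $v=e^\psi v_0$ for a smooth function $\psi$ on $A$ that is locally constant near $S$. Put $\sigma=e^{\psi/w}\sigma_0$, so that
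\[ \varphi\sigma^w=v . \]

Choose a smooth function $\lambda$ on $A$ that equals $1$ near $P$, equals $0$ near $P'$, and is locally constant near all nodes. Put $\sigma_1=\lambda\sigma$ and $\sigma_2=(\lambda-1)\sigma$, so that $\sigma_1-\sigma_2=\sigma$. Give $N$ a Hermitian metric that is standard in the charts at the nodes. For small $\epsilon$, let $\chi=\chi(|y|)$ equal $1$ for $|y|\le\epsilon/2$ and $0$ for $|y|\ge\epsilon$. Define
\[ f_s=\varphi\,(y-s\chi\sigma_1)^u\,(y-s\chi\sigma_2)^{w-u}. \]
Near a point of $P$ this is
\begin{equation}\label{eq:pole}
f_s=(xy-sc\chi)^u\,y^{w-u}
\end{equation}
for a constant $c\ne0$, and there is a symmetric formula near $P'$. So $f_s$ is smooth, and its zero set is as stated. We check that $f_s$ is monomial for small $s\neq0$.

\emph{The region $|y|\ge\epsilon/2$.} Near $P$, formula \eqref{eq:pole} reads $f_s=(x')^uy^w$ in the chart $(x',y)$, where $x'=x-sc\chi/y$. The same argument applies near $P'$. Away from $P\cup P'$ the $\sigma_i$ are bounded, so on each fiber of $N$ the factor multiplying $\varphi$ is $C^1$-close to $y^w$. Thus $f_s$ is regular where $\varphi\ne0$, and it is $x^{a_j}$ times a unit along the remaining branches.

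\emph{The zero set in $|y|\le\epsilon/2$.} Over a neighborhood of each node, $f_s$ is holomorphic with normal crossings. At a zero of $\sigma$, the functions $y-s\sigma_1$ and $y-s\sigma_2$ form an orientation preserving chart, because the zero is simple and positive. At every other point of the zero set, $f_s$ is a unit times a power of one of these functions. In each case we obtain a chart as required.

\emph{The rest of $|y|\le\epsilon/2$.} A critical point of $f_s$ must be critical for the restriction to a fiber of $N$. Over a point of $P\cup P'$ or a zero of $\sigma$, this restriction has no critical points outside its zero set. Over the other nodes it vanishes identically. Over a point outside $S$, the polynomial in $y$ has exactly one critical point besides its roots, namely $y=s((w-u)\sigma_1+u\sigma_2)/w$. This point is nondegenerate, and the value there is
\[ \kappa s^w\varphi\sigma^w=\kappa s^wv,\qquad \kappa=(-u)^u(w-u)^{w-u}/w^w . \]
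By the Morse lemma with parameters, $f_s=\kappa s^wv(x)+z^2$ nearby. So the critical points of $f_s$ here correspond to the branch points of $v$ outside $S$. These are simple and orientation preserving, so the critical points are Lefschetz.
\end{proof}

As an example, take Kodaira's fiber $I_0^*$ and blow up a general point of the central curve $A$, so that $A^2=-3$. Apply Lemma~\ref{lem:bark} with $w=2$, $u=1$, $P=\emptyset$, and with $P'$ the four tails. Then $k=1$, and $v$ has degree $4$ and four branch points outside $S$. After blowing down we have four Lefschetz points and a fiber of type $I_2$, one of whose nodes is the chosen point. The next section generalizes this example.

\section{Splittings}\label{sec:split}

\subsection{Blocks with many nodes}

\begin{lemma}\label{lem:euclid}
For all $M$ and $\pi$ there is a number $\kappa(M,\pi)$ with the following property. Let $A_0$ and $A_1$ be distinct embedded components of the zero fiber of a monomial map, of multiplicities $w_0,w_1\le M$. Suppose that they meet in $\nu\ge\kappa(M,\pi)$ points, and that the multiplicities of all other branches crossing $A_0\cup A_1$ sum to at most $\pi$.

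Then a monomial modification, supported in any given neighborhood of $A_0\cup A_1$, replaces $A_0\cup A_1$ by one embedded component of multiplicity $d=\gcd(w_0,w_1)$. Each other branch that crossed $A_i$ is unchanged and crosses the new component $w_i/d$ times.
\end{lemma}

\begin{proof}
We use induction on $w_0+w_1\le 2M$, for all $\pi$ at once. If $w_0=w_1$, smooth all $\nu$ nodes by Lemma~\ref{lem:smooth}. If $w_0>w_1$, apply Lemma~\ref{lem:bark} to $A_0$ with $u=w_1$, $P=A_0\cap A_1$ and $P'=\emptyset$. By \eqref{eq:square},
\[ k=A_0^2+\nu\ \ge\ \frac{\nu(w_0-w_1)-\pi}{w_0}\ \ge\ \frac{\nu-\pi}{M} \]
when $\nu\ge\pi$. The result is a pair of embedded components of multiplicities $w_0-w_1$ and $w_1$ that meet in $k$ points, and $\pi$ has at most doubled. If $\nu$ is large, then $k$ is large enough for the inductive hypothesis. Each step preserves the total multiplicity of the sheets crossing any other branch, which gives the last assertion.
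\end{proof}

\begin{proposition}\label{prop:tree}
For all $s$ and $M$ there are positive multiples $n_1,\dots,n_{s-1}$ of $M!$ with the following property. Let the zero fiber of a block consist of $s$ spheres, each with one cap, whose multiplicities are at most $M$ and have greatest common divisor $1$. Suppose that the spheres are the vertices of a tree with edges $e_1,\dots,e_{s-1}$, that the spheres at the ends of $e_j$ meet in $n_j$ points, and that there are no other nodes. Then the block splits.
\end{proposition}

\begin{proof}
Choose $n_{s-1},n_{s-2},\dots,n_1$ in this order so that
\[ n_j\ \ge\ \kappa\bigl(M,\ M^3(n_{j+1}+\dots+n_{s-1})+M^2s\bigr). \]
In $\hat B$ we apply Lemma~\ref{lem:euclid} to $e_1,e_2,\dots$ in turn.

Before the $j$th step, the components other than the $E_i$ are embedded and correspond to the connected components of the forest with edges $e_1,\dots,e_{j-1}$. The multiplicity of each is the greatest common divisor of the multiplicities of its vertices. Each original node belonging to an edge $e_l$ with $l\ge j$ has become at least one and at most $M^2$ nodes, and each $E_i$ carries at most $M$ nodes. The ends of $e_j$ lie in distinct components, and the hypothesis of the lemma holds for them.

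After the last step there is one component besides the $E_i$, and it has multiplicity $1$. All supports can be kept away from the disks $\ell_i$.
\end{proof}

\subsection{Blocks with many tails}

\begin{proposition}\label{prop:star}
Let the zero fiber of a block consist of a sphere $C$ of multiplicity $m\ge2$, with one cap, and $m^2$ primitive tails with the same first multiplicity $a$. Then the block splits.
\end{proposition}

\begin{proof}
Let $E\subset\hat B$ be the exceptional sphere. We pass through zero fibers that consist of $E$, two embedded components $A_0,A_1$ of coprime multiplicities $w_0,w_1$, and $m^2$ equal tails attached to $A_1$. Let $w_2<w_1$ be the first multiplicity of these tails, with $w_2=0$ if no tails remain. Put $q_i=A_i\cdot E$ and $\nu=A_0\cdot A_1$. We maintain the relations
\begin{equation}\label{eq:inv}
w_1\mid w_0+w_2,\qquad q_0w_0+q_1w_1=m,\qquad \nu=q_0(mw_0-q_1).
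\end{equation}
They hold at the start if we take $A_1=C$, $w_1=m$, $w_2=a$ and $q_1=1$, and let $A_0$ be empty with $w_0=m-a$ and $q_0=0$. The second relation implies $q_1\le m$.

\smallskip
\noindent\textbf{Case} $w_0<w_1$. The first step is of this kind. The first relation forces $w_0+w_2=w_1$, so tails remain. Apply Lemma~\ref{lem:bark} to $A_1$, with $u=w_0$, $P=A_0\cap A_1$, and $P'$ the ends of the tails. By \eqref{eq:square} and \eqref{eq:inv},
\[ k=\frac{\nu w_2+m^2w_0-q_1m}{w_1}
 =\frac{(mw_0-q_1)(q_0w_2+m)}{w_1}=(q_0+q_1)(mw_0-q_1)\ge0 . \]
The new $A_0$ is the old one summed with $A'$. The new $A_1$ is $A''$ summed with the first curves of the tails. Thus $(w_0,w_1)$ becomes $(w_0,w_2)$, and $(q_0,q_1)$ becomes $(q_0+q_1,q_1)$. The last two relations persist. If $w_3$ is the next multiplicity in the tails, then $w_2$ divides $w_1+w_3$ by \eqref{eq:square}. It therefore divides $w_0+w_3$, and the first relation persists too.

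\smallskip
\noindent\textbf{Case} $w_0>w_1$. Here $q_0\ge1$ and $w_0\ge2$, so $\nu\ge m\ge2$. Apply Lemma~\ref{lem:bark} to $A_0$, with $u=w_1$, $P=A_0\cap A_1$ and $P'=\emptyset$. Now
\[ k=\frac{\nu(w_0-w_1)-q_0m}{w_0}=q_0\bigl(m(w_0-w_1)-(q_0+q_1)\bigr). \]
This is nonnegative because $q_0+q_1\le m$. The new $A_0$ is $A''$, and the new $A_1$ is the old one summed with $A'$. Thus $(w_0,w_1)$ becomes $(w_0-w_1,w_1)$, and $(q_0,q_1)$ becomes $(q_0,q_0+q_1)$. Again \eqref{eq:inv} persists.

\smallskip
These steps perform the Euclidean algorithm on $(w_0,w_1)$, so they end with $w_0=w_1=1$. Then $w_2=0$, and every component other than $E$ is reduced. All supports can be kept away from $\ell$.
\end{proof}

\section{Gluing the block to the core}\label{sec:glue}

\begin{proposition}\label{prop:glue}
Let $f:X\to D$ be a degeneration with a system of disks. Suppose that the block splits, and that every principal component of multiplicity at least $2$ contains one of the disks. Then $f$ has a Morsification.
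\end{proposition}

\begin{proof}
\textbf{Step 1: blowing down.} We construct a modification $f_1$ of $f$ on $B$ such that, in each cap,
\begin{equation}\label{eq:std}
f_1=y^m+x^m\ \text{ near the origin},\qquad f_1(0,y)=y^m\ \text{ for all }y,
\end{equation}
and such that all critical points other than these origins are Lefschetz. We drop the index $j$.

Let $\hat f$ be the map on $\hat B$ given by the splitting. Near $\ell$ we use the chart $(\zeta,y)$ with $x=\zeta y$, in which $\hat f=y^m$. Let $e=E\cap\ell$. Apply Lemma~\ref{lem:normal} to $E$, prescribing this chart at $e$, and write $\hat f=\varphi y^m$ on a bundle $N$. Since $E^2=-1$ and all branches crossing $E$ are reduced, $\varphi$ has exactly $m$ zeros, all simple and positive. The pullback $f_0$ of $y^m+x^m$ has the same description on the tautological bundle $N_0$, with a section $\varphi_0$ that equals $1+\zeta^m$ near $e$.

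Choose a diffeomorphism of $E$ that is the identity near $e$ and carries the zeros of $\varphi_0$ to those of $\varphi$, matching local coordinates. Lift it to a complex linear isomorphism $N_0\to N$ that is the identity near $e$. The ratio of $\varphi_0$ to the pullback of $\varphi$ is a nowhere zero function on the sphere $E$, so it has an $m$th root equal to $1$ at $e$. Multiplying the isomorphism by this root gives a germ of diffeomorphism $\Psi$ along $E$ with $\hat f\circ\Psi=f_0$. It is the identity on $\ell$.

The restriction of $\Psi$ to $E$ is isotopic to the identity relative to a neighborhood of $e$ \cite{Smale}. By uniqueness of tubular neighborhoods, $\Psi$ is then isotopic to an orientation preserving automorphism of $N_0$ that is the identity over $e$. Such an automorphism is isotopic to the identity because $\pi_2(SO(2))=0$. All of these isotopies can be taken to fix $\ell$ pointwise. By isotopy extension, $\Psi$ extends to a diffeomorphism of $\hat B$ that is supported near $E$ and is the identity on $\ell$.

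Do this for every cap. Then $\hat f\circ\Psi$ descends to a map $f_1$ on $B$ that satisfies \eqref{eq:std}. Its other critical points are the Lefschetz points of $\hat f$ and the nodes between reduced components, which are also Lefschetz.

\smallskip
\textbf{Step 2: a function on the core.} For each chain $T\subset W$ we choose a holomorphic function $h_T$ near $T$. It is to vanish on $T$, to order exactly one along each curve of $T$, and to restrict to a local coordinate on the principal branch at each end. If $T$ is a node, take the sum of the two coordinates. Otherwise $T$ contracts to a cyclic quotient singularity, whose fundamental cycle is the reduced curve $T$. For a rational singularity, the maximal ideal generates the ideal sheaf of the fundamental cycle on the resolution \cite{Artin}. So a general element of the maximal ideal serves as $h_T$.

Let $C$ be a principal component of multiplicity $m\ge2$, and let $C^\circ$ be its normalization with the open disks removed. There is a simple branched cover $v_C$ from $C^\circ$ onto the closed unit disk that equals $x^m$ near each boundary circle. To obtain one, apply Lemma~\ref{lem:cover} with one pole of order $m$ for each disk and with simple zeros, remove small neighborhoods of the poles, and rescale. The degree of $v_C$ is at least $2$.

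Choose distinct points $t_T$ in the open unit disk that are regular values of every $v_C$. After composing $v_C$ with a diffeomorphism of $C^\circ$ that is the identity near the boundary, we may assume that
\[ v_C=t_T+h_T\quad\text{near each end of each chain }T\text{ on }C^\circ . \]
If $T$ has both ends on $C$, this uses two different preimages of $t_T$.

Over the complement of small disks about the ends, choose a smooth retraction $\pi_C$ of a neighborhood of $C^\circ$ onto $C^\circ$. We take it to equal $x$ near the cuts, and to have the level sets of $h_T$ as its fibers over a small annulus about each end. Define
\[ \gamma=t_T+h_T\ \text{ near }T,\qquad \gamma=v_C\circ\pi_C\ \text{ near the rest of }C^\circ . \]
The two formulas agree over the annuli. Extend $\gamma$ smoothly along the reduced principal components, with $\gamma=x$ near their cuts. Then $\gamma$ is defined on $W\cap\{|f|\le2c\}$ for some small $c>0$, and $\gamma=x^{m_j}$ near the $j$th cut.

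\smallskip
\textbf{Step 3: perturbing the core.} Let $\chi$ be a cutoff function on $D$ that equals $1$ for $|t|\le c$ and $0$ for $|t|\ge2c$. On $W$ put
\[ f_\eta=f+\eta\,\chi(f)\,\gamma . \]
We claim that for all small $\eta>0$ the critical points of $f_\eta$ are isolated, and that $f_\eta$ is holomorphic in a chart around each of them.

The map $f$ is a submersion on the compact set where $|f|\ge c$, and also along the reduced principal components away from the chains. So $f_\eta$ has no critical points there. Along a multiple principal component, away from the chains, take $x=\pi_C$ and $y=f^{1/m}$ as local coordinates. Then
\[ f_\eta=y^m+\eta\,v_C(x). \]
The critical points here are the branch points of $v_C$ on $\{y=0\}$, and each has the form $\text{const}+y^m+x^2$.

It remains to consider a neighborhood of a chain $T$, where $f_\eta=\eta t_T+f+\eta h_T$ is holomorphic. By the previous paragraph, its critical set stays away from the frontier of this neighborhood, so it is a compact analytic set. The only compact curves in the neighborhood are those of $T$. For all but finitely many $\eta$, the function $f+\eta h_T$ vanishes to order exactly one along each of them, so none of them is critical. The critical set is therefore finite, which proves the claim.

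\smallskip
\textbf{Step 4: matching the two sides.} In the $j$th cap put $m=m_j$ and $\epsilon=\eta^{1/m}$. Let $\beta(|x|)$ be a cutoff function that equals $1$ for $|x|\le2\epsilon$ and $0$ for $|x|\ge3\epsilon$. Replace $f_1$ by
\[ f_2=(1-\beta)f_1+\beta\bigl(y^m+\chi(y^m)\,x^m\bigr). \]
By \eqref{eq:std}, this changes nothing in a fixed neighborhood of the origin. Outside that neighborhood and for $|x|\le3\epsilon$, the restriction of $f_2$ to each disk $\{x=\text{const}\}$ is $C^1$-close to $y^m$, with $y$ bounded away from $0$. So for small $\eta$ no critical points are created. Also $f_2=f$ near $\partial B$.

Remove the sets $\{|x|<\epsilon\}$ from $B$. What remains is identified with $B^\circ$ by a radial stretch in $x$ that equals $x\mapsto x/\epsilon$ near the inner boundary. This stretch preserves $y$, and hence the original map $f$. After this identification, $f_2$ has only Lefschetz critical points on $B^\circ$. It agrees with $f$ near $\partial X$, and near the $j$th cut it equals
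\[ f+\eta\,\chi(f)\,x^{m_j}=f_\eta . \]
So $f_2$ on $B^\circ$ and $f_\eta$ on $W$ fit together to give a modification of $f$ on $X$. Its critical points are isolated, and it is holomorphic in a chart around each of them. Perturbing these points as in Section~\ref{sec:background} gives a Morsification.
\end{proof}

\end{document}
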